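\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\LG}{\fL_G}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Hyper-reflexive Trees]{Hyper-reflexive Trees and Distance Estimates for Free Semigroupoid Algebras}
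\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs and Power asked for a characterization of the directed graphs $G$ whose free semigroupoid algebra $\LG$ is hyper-reflexive. We give one for all trees, with arbitrary orientation, and for all graphs built from finitely many layers of forests. The algebra is hyper-reflexive exactly when two indices, computed by counting paths, are finite. This condition is necessary for every graph. We also bound the distance constant of an arbitrary graph by $C\sqrt{\log(2+\ell)}$, where $\ell$ is the supremum of the lengths of paths ending at vertices which receive finitely many paths. This order of growth is attained by binary trees. As an application, the binary tree whose $n$th generation edges are subdivided into $\lceil 2^{n^\alpha}\rceil$ edges is hyper-reflexive if and only if $\alpha>1$.
\end{abstract}
\maketitle

\section{Introduction}

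For an operator algebra $\mathfrak A$ and an operator $T$, let $\beta(T)$ be the supremum of $\|P^\perp TP\|$ over the invariant projections $P$ of $\mathfrak A$. The algebra is \emph{hyper-reflexive} if $\dist(T,\mathfrak A)\le \kappa\,\beta(T)$ for some constant $\kappa$ and all $T$. Nest algebras have this property with $\kappa=1$, by Arveson's distance formula \cite{Arv}. Other examples are the analytic Toeplitz algebra \cite{Dav}, its noncommutative versions $\fL_n$ \cite{DP}, and the algebras generated by isometric tuples \cite{FK}. Bercovici \cite{Berc} showed that it is enough for the commutant to contain two isometries with orthogonal ranges. Reflexive algebras with no distance estimate were constructed in \cite{DPow,KL}.

Kribs and Power \cite{KP1} introduced the free semigroupoid algebra $\LG$ of a countable directed graph and proved that it is always reflexive. Davidson, Dor-On and Li \cite{DDL} extended this to all Toeplitz--Cuntz--Krieger families. Hyper-reflexivity of $\LG$ was obtained in \cite{KP1,KP2} when Bercovici's theorem applies, and by Ja\"eck and Power \cite{JP} for every finite graph. Problem~2.8 of \cite{KP2} asks whether it always holds, and \cite{KP1} ends by asking for a characterization of the hyper-reflexive graphs.

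We solve the characterization problem for all oriented trees, and for a larger class of graphs which may have cycles and multiple edges. The answer is quantitative. It compares the lengths of paths and the sizes of subtrees with the number of paths arriving at each vertex, so subdividing edges can change it. There are two obstructions, one caused by branching and one by merging, and both are obstructions in any graph. In particular Problem~2.8 has a negative answer.

We do not settle the characterization problem for all graphs. Example~\ref{E:ray} shows that repeated branching and merging along the same paths can produce a further obstruction.

\section{Main Results}\label{S:main}

We use the notation of \cite{KP1}. The space $\H$ has an orthonormal basis $\{\xi_p\}$ indexed by the paths of $G$, including the vertices. A path $p$ runs from $s(p)$ to $r(p)$. In a product $wp$ the path $p$ is traversed first, and we call $p$ a \emph{prefix} of $wp$. Put $L_w\xi_p=\xi_{wp}=R_p\xi_w$, with the value $0$ when $wp$ is undefined. Then $\LG$ is the weakly closed algebra generated by the $L_w$. For a vertex $x$ write $P_x=L_x$, $Q_x=R_x$ and $\H_x=Q_x\H$. Let $\kappa(G)\in[1,\infty]$ be the distance constant of $\LG$. The letters $c$ and $C$ in estimates denote positive absolute constants.

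The \emph{multiplicity} $m(v)$ of a vertex is the number of paths ending at $v$. Put $V_0=\{v:m(v)<\infty\}$. No cycle meets $V_0$, and $m$ increases strictly along edges in $V_0$. Multiplicities are always computed in $G$.

An \emph{out-tree} is a tree directed away from a root, and an \emph{in-tree} is a tree directed towards a sink. In a tree we write $u\le v$, and call $v$ a \emph{descendant} of $u$, if there is a path from $u$ to $v$, possibly trivial.

\begin{defn}\label{D:out}
Let $Y\subseteq G$ be a finite out-tree with vertices in $V_0$, and let $N\ge1$ be an integer. Put $Y_0=\{v\in Y:m(v)\le N\}$. Let $Y_{k+1}$ consist of those $v\in Y_k$ which have at least $N$ descendants in $Y_k$, one of them at distance at least $m(v)$. The \emph{out-index} $h^+(G)$ is the supremum of the $k$ for which $Y_k\ne\emptyset$ for some $Y$ and $N$.
\end{defn}

\begin{defn}\label{D:in}
Let $Y\subseteq G$ be a finite in-tree with vertices in $V_0$. An antichain $\A$ of vertices $u<y$ is \emph{spacious for $y$} if each $u\in\A$ can be given $m(u)$ vertices strictly between $u$ and $y$, with no vertex used twice. Put $\mu_0=\infty$ and
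\[
\mu_{k+1}(y)=\max_{\A\text{ spacious for }y}\ \sum_{u\in\A}\min\{\mu_k(u),m(y)\}.
\]
The \emph{in-index} $h^-(G)$ is the supremum of the $k$ for which $\mu_k(y)>m(y)$ for some $Y$ and $y$.
\end{defn}

Both indices are $0$ if $V_0$ is empty.

Suppose $D\subseteq V_0$ contains every path whose two ends lie in $D$. We call $D$ an \emph{out-layer} if each of its vertices receives at most one edge from $D$, and an \emph{in-layer} if each emits at most one edge into $D$. The graph is \emph{finitely layered} if $V_0$ is covered by finitely many layers. There is no restriction on $G$ outside $V_0$.

Two layers suffice for any orientation of a forest. Indeed, choose a root in each component, and let $D$ consist of the roots and the vertices which receive an edge from their parent. No edge leaves $D$, the set $D\cap V_0$ is an out-layer, and $V_0\setminus D$ is an in-layer. A graph is also finitely layered if each path in $V_0$ meets boundedly many vertices of in-degree at least two. To see this, sort the vertices $v$ by the largest number of such vertices on a path ending at $v$.

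The third condition in our main theorem refers to the \emph{cascades} of Definition~\ref{D:cascade}. These are finite configurations of paths which account for both indices.

\begin{thm}\label{T:main}
For a finitely layered graph $G$, and in particular for any oriented tree, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\LG$ is hyper-reflexive.
\item[$(ii)$] $h^+(G)$ and $h^-(G)$ are finite.
\item[$(iii)$] The cascades in $G$ have bounded height.
\end{itemize}
The implications $(i)\Rightarrow(iii)\Rightarrow(ii)$ hold for every countable graph, and
\[
\kappa(G)\ge c\sqrt{h^+(G)+h^-(G)}.
\]
\end{thm}

Section~\ref{S:functionals} develops operations on the functionals which annihilate $\LG$. In Section~\ref{S:all} we use them to prove a distance estimate for all graphs. The implication $(ii)\Rightarrow(i)$ is proved in Section~\ref{S:trees}, and the other two in Section~\ref{S:cascades}. Section~\ref{S:examples} contains examples.

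\section{Annihilating Functionals}\label{S:functionals}

As in \cite{Arv2}, we estimate distances through the preannihilator. Let $E_i$ be pairwise orthogonal projections with sum $E$, and let $E_S$ be their sum over a uniformly random set $S$ of indices. For any operator $X$,
\begin{equation}\label{E:pinch}
EXE-\sum_iE_iXE_i=4\,\bbE\,(E-E_S)XE_S .
\end{equation}
Taking $E_i=Q_x$, we see that any $T$ is within $4\beta(T)$ of an operator commuting with every $Q_x$. \emph{In Sections~\ref{S:functionals}--\ref{S:trees} we therefore fix $T$ which commutes with every $Q_x$ and has $\beta(T)\le1$.} Thus $|\ip{Ta,b}|\le\|a\|\|b\|$ whenever $b\perp\LG a$.

For $a,b\in\H\otimes\E$, with $\E$ finite dimensional, write $[a,b]$ for the functional $X\mapsto\ip{(X\otimes I)a,b}$. We usually suppress $\otimes I$.

A \emph{system} $\Sigma$ is a finite family of pairs $(a_\iota,b_\iota)$ of finitely supported vectors in spaces $\H_{x_\iota}$. The vertex $x_\iota$ is the \emph{site} of the pair. Put
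\[
[\Sigma]=\sum_\iota[a_\iota,b_\iota],\qquad \|a\|^2=\sum_\iota\|a_\iota\|^2,\qquad \|b\|^2=\sum_\iota\|b_\iota\|^2 .
\]
Pairs with a common site $x$ may be assembled into a \emph{block} $(a,b)$ with $a,b\in\H_x\otimes\E$. Its \emph{dimension} is $\dim\E$, and any orthonormal basis of $\E$ turns it back into pairs.

The \emph{columns} of $\Sigma$ are the vertices $y$ with $P_ya_\iota\ne0$ for some $\iota$. The system is \emph{annihilating} if $[\Sigma]$ vanishes on $\LG$. Since $P_y\in\LG$, this property survives when the $a_\iota$ are restricted to a set of columns.

For a set $D$ of vertices, let $\delta(D)$ be the supremum of $|[\Sigma](T)|$ over annihilating systems with columns in $D$ and $\|a\|,\|b\|\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:cover}
\delta(D_1\cup\dots\cup D_k)^2\le\delta(D_1)^2+\dots+\delta(D_k)^2 .
\end{equation}
Moreover
\begin{equation}\label{E:dual}
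\dist(T,\LG)\le\delta(V(G)).
\end{equation}
To see this, consider the finite combinations of matrix entries which vanish on $\LG$. An operator $X$ annihilated by all of them satisfies $X\xi_p=R_pX\xi_{r(p)}$ for each $p$. It then commutes with every $R_p$, and lies in $\LG$ by \cite[Theorem~4.2]{KP1}. So these functionals are dense in the preannihilator. Each has a singular value decomposition $\sum[a_i,b_i]$, and the pairs $(Q_xa_i,Q_xb_i)$ form a system with the same values on $T$ and on $\LG$.

\begin{lem}\label{L:comm}
If $R\in\LG'$ and $Q_xRQ_x\in\bbC Q_x$ for all $x$, then $\|TR-RT\|\le8\|R\|$.
\end{lem}

\begin{proof}
Let $\|R\|\le1$, let $Q$ be a sum of projections $Q_x$, and put $S=Q^\perp RQ$. For $f\in Q\H$ and $g\in Q^\perp\H$ we have $g-S^*g\perp\LG(f+Sf)$, and
\[
\ip{T(f+Sf),g-S^*g}=\ip{(TS-ST)f,g}.
\]
Thus $\|TS-ST\|\le2$. Now apply \eqref{E:pinch} to $R$.
\end{proof}

We say that $\phi$ is \emph{replaced} by $\psi$ at \emph{cost} $t$ if the two functionals agree on $\LG$ and $|\phi(T)-\psi(T)|\le t$. A family of paths is \emph{prefix-free} if no member is a prefix of another. The invariant projections $\Pi_p=R_pR_p^*$ of such a family are pairwise orthogonal.

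\begin{lem}\label{L:moves}
The following replacements have cost $C\|a\|\|b\|$.
\begin{itemize}
\item[$(i)$] \emph{Moving back:} replace $[a,b]$ by $[R_pa,R_pb]$, where $a,b\in\H_{r(p)}\otimes\E$. If $p$ is a cycle of positive length we require $R_p^*b=0$.
\item[$(ii)$] \emph{Splitting:} replace $[a,b]$ by $\sum_p[\Pi_pa,\Pi_pb]$, where $p$ runs over a prefix-free family and $a=\sum_p\Pi_pa$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $\E=\bbC$. Agreement on $\LG$ is clear. Part $(ii)$ follows from \eqref{E:pinch}, since every sum of the $\Pi_p$ is invariant. Part $(i)$ follows from Lemma~\ref{L:comm} unless $p$ is a cycle.

For a cycle, let $|\lambda|=\frac12$ and $b_\lambda=\sum_{k\ge0}\bar\lambda^kR_p^kb$. Then $R_p^*b_\lambda=\bar\lambda b_\lambda$, so $b_\lambda\perp\LG(R_p-\lambda)a$. Hence
\[
|\ip{T(R_p-\lambda)a,b_\lambda}|\le3\|a\|\|b\|.
\]
The coefficient of $\lambda$ in this power series is $\ip{TR_pa,R_pb}-\ip{Ta,b}$, and Cauchy's estimate finishes the proof.
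\end{proof}

The reverse of splitting is called \emph{merging}. Splitting followed by the reverse of $(i)$ replaces $(a,b)$ by the blocks $(R_p^*a,R_p^*b)$ with sites $r(p)$. We call this \emph{moving forward}. A system with columns in $D$ can be moved forward along the paths which meet $D$ only at their last vertex. We call this \emph{entering} $D$. None of these operations increases $\|a\|$ or $\|b\|$. Applying one of them to every block of a system costs $C\|a\|\|b\|$ in total.

The \emph{width} of a system at $y$ is
\[
M(y)=\sum_{r(p)=y}\#\{\iota:x_\iota=s(p)\}.
\]
The aim of all our upper estimates is to make the width comparable to $m$.

\begin{lem}\label{L:narrow}
Let $\Sigma$ be an annihilating system with sites and columns in $V_0$. If $k$ is an integer and $M(y)\le k\,m(y)$ at every site $y$, then $|[\Sigma](T)|\le C\sqrt k\,\|a\|\|b\|$.
\end{lem}

\begin{proof}
We assign to each pair a path $p_\iota$ ending at its site and a label $i_\iota\le k$, so that the paths with any one label are prefix-free. Treat the pairs in order of increasing $m(x_\iota)$. At a site $y$ there are $k\,m(y)$ choices, and the earlier pairs exclude fewer than $M(y)$ of them. So the assignment exists. Moving back and merging, we replace $[\Sigma]$ by $[a,b]$ with $a,b\in\H\otimes\bbC^k$.

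Let $\M$ be the closure of $\LG a$, so that $b\perp\M$. For $y\in V_0$ we have $P_y\M=\bbC P_ya+\sum_{r(e)=y}L_e\M$. Let $\zeta_y$ be a unit vector spanning $P_y\M\ominus\sum_{r(e)=y}L_e\M$. Put $\zeta_y=0$ if this space is zero or $y\notin V_0$. As in the Beurling theorem \cite[Theorem~8.1]{KP1}, the vectors $L_w\zeta_{s(w)}$ are pairwise orthogonal. So $W\xi_w=L_w\zeta_{s(w)}$ defines a partial isometry from $\H$ into $\M$, whose components $W_1,\dots,W_k$ lie in $\LG'$.

By induction on $m(y)$, the range of $W$ contains $P_y\M$ for $y\in V_0$. Thus $a=Wf$ with $\|f\|=\|a\|$. No cycle meets $V_0$, so Lemma~\ref{L:comm} applies to each $W_i$. Since $b\perp WTf$,
\[
|[a,b](T)|=\Big|\sum_{i=1}^k\ip{(TW_i-W_iT)f,b_i}\Big|\le8\sqrt k\,\|a\|\|b\|.\qedhere
\]
\end{proof}

The last operation lowers the dimension of a block by a Gaussian map, as in the Johnson--Lindenstrauss lemma \cite{JL}. The resulting error on $\LG$ can be corrected exactly.

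\begin{lem}\label{L:sample}
Let $\Sigma$ have columns in $V_0$ and consist of blocks $(a_j,b_j)$. Choose integers $N_j\ge1$, and a number $t_y>0$ for each column $y$. Suppose that
\begin{equation}\label{E:load}
\sum_{y\text{ on }p}t_y^{-2}\|P_ya_j\|^2\le KN_j\qquad\text{for every $j$ and every path $p$.}
\end{equation}
Then there is a random system $\Sigma'$ with the following properties.
\begin{itemize}
\item[$(i)$] For each $j$ it has a block of dimension $N_j$, with the same site as $(a_j,b_j)$ and with columns among those of $a_j$. Apart from these it has one \emph{correcting pair} for each column $y$, with site and column $y$.
\item[$(ii)$] $[\Sigma']$ always agrees with $[\Sigma]$ on $\LG$, and $\bbE[\Sigma'](T)=[\Sigma](T)$.
\item[$(iii)$] $\bbE\|a'\|^2=\|a\|^2+\sum_yt_y^2$ and $\bbE\|b'\|^2\le(1+K)\|b\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Write $a_j=\sum_p\xi_p\otimes a_j(p)$ with $a_j(p)\in\E_j$, and similarly for $b_j$. Let $\Gamma_j:\E_j\to\bbC^{N_j}$ have independent complex Gaussian entries of variance $1/N_j$, independently for different $j$. The new blocks are $((I\otimes\Gamma_j)a_j,(I\otimes\Gamma_j)b_j)$. Let $\psi$ be the sum of their functionals, so that $\bbE\psi=[\Sigma]$.

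If $s(w)=y$, then the $j$th new block takes the value $\tr(\Gamma_j^*\Gamma_jK_{j,w})$ at $L_w$, where $K_{j,w}=\sum_{r(p)=y}a_j(p)b_j(wp)^*$. The variance of this value is
\[
N_j^{-1}\|K_{j,w}\|_2^2\le N_j^{-1}\|P_ya_j\|^2\sum_{r(p)=y}\|b_j(wp)\|^2 .
\]
Define $e_y\in\H_y$ by $\ip{\xi_w,e_y}=([\Sigma]-\psi)(L_w)$. Summing the variances and using \eqref{E:load} gives $\sum_yt_y^{-2}\,\bbE\|e_y\|^2\le K\|b\|^2$. Take $(t_y\xi_y,t_y^{-1}e_y)$ as the correcting pairs. They restore the values on $\LG$, and their functionals have mean zero.
\end{proof}

\section{A Distance Estimate for All Graphs}\label{S:all}

Let $\ell(G)$ be the supremum of the lengths of the paths ending in $V_0$, with $\ell(G)=0$ if $V_0$ is empty.

\begin{thm}\label{T:all}
For every countable directed graph, $\kappa(G)\le C\sqrt{\log(2+\ell(G))}$. In particular, $\kappa(G)\le C$ if every vertex receives an edge, and $\kappa(G)\le C\sqrt{\log(1+n)}$ if $G$ has $n$ vertices.
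\end{thm}

We first show that vertices of infinite multiplicity cause no difficulty. For cycles we combine a nest with an average over shifts, in the spirit of Davidson's treatment of $H^\infty$ \cite{Dav}.

\begin{lem}\label{L:infinite}
$\delta(V(G)\setminus V_0)\le C$.
\end{lem}

\begin{proof}
Let $V_2$ be the set of vertices at which an infinite prefix-free family of paths ends. No edge leaves $V_2$. Let $V_1$ consist of the other vertices of infinite multiplicity.

Take an annihilating system with columns in $V_2$, and enter $V_2$. For each pair choose an infinite prefix-free family ending at its site, and discard the finitely many members $p$ with $R_p^*b_\iota\ne0$. Pick $p_\iota$ uniformly from $N$ of the remaining members, independently for different $\iota$. For $\iota\neq\iota'$, the path $p_\iota$ is a prefix of $p_{\iota'}$ with probability at most $1/N$. So for large $N$ some choice is prefix-free. Moving back and merging gives a rank one annihilator. Hence $\delta(V_2)\le C$.

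Now let $x\in V_1$. The paths ending at $x$ are not prefix-free, so there is a cycle at $x$. Let $q$ be a shortest one, and let $p_0,p_1,\dots$ be the prefixes of its powers, indexed by length. If $w$ starts at $x$ and is none of the $p_k$, then $\{wq^k:k\ge0\}$ is prefix-free, and so $r(w)\in V_2$. Thus $V_1$ is a disjoint union of such cycles, and the only paths from $x$ into $V_1$ are the $p_k$.

Given an annihilating system with columns in $V_1$, enter $V_1$ and move each pair back to a base vertex of its cycle. The parts belonging to different cycles have different columns, so each is annihilating. It is therefore enough to estimate an annihilating block $(a,b)$ with site $x$ and with $a$ supported on the $p_k$.

Let $T_x=T|_{\H_x}$, and let $S=R_q|_{\H_x}$, an isometry. By Arveson's formula there is $A_0$ which leaves each $\Pi_{p_k}$ invariant and has $\|T_x-A_0\|\le1$. Let $A_1$ be a weak$^*$ cluster point of the averages $N^{-1}\sum_{k<N}S^{*k}A_0S^k$. A finitely supported vector is killed by $S^{*k}$ for large $k$, so Lemma~\ref{L:moves}$(i)$ gives $\|T_x-A_1\|\le C$.

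The operator $A_1$ leaves each $\Pi_{p_k}$ invariant and satisfies $S^*A_1S=A_1$. Hence it commutes with $S$. It follows that $A_1\xi_{p_k}=R_{p_k}f_{r(p_k)}$ for vectors $f_y\in\H_y$ depending only on $y$. On the finite supports of $a$ and $b$, the matrix of $A_1$ therefore agrees with that of a linear combination of the $L_w$. So $[a,b](A_1)=0$, and $\delta(V_1)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
For $v\in V_0$ let $l(v)\le m(v)$ be the largest number of vertices on a path ending at $v$. Put $D_j=\{v:2^j\le l(v)<2^{j+1}\}$. By \eqref{E:cover}, \eqref{E:dual} and Lemma~\ref{L:infinite}, it suffices to show that $\delta(D_j)\le C$.

Enter $D_j$, and move each pair back along a longest path to a vertex of $X=\{x:l(x)=2^j\}$. Form one block at each site. A path meets $D_j$ at most $2^j$ times. So Lemma~\ref{L:sample} applies with all dimensions equal to $2^j$, with $t_y^2=\sum_\iota\|P_ya_\iota\|^2$, and with $K=1$.

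No path meets $X$ twice, and $m\ge2^j$ on $X$. The new blocks therefore have total width at most $m$, and so do the correcting pairs. Apply Lemma~\ref{L:narrow} with $k=2$ and take expectations.
\end{proof}

\section{Out-Trees and In-Trees}\label{S:trees}

The implication $(ii)\Rightarrow(i)$ of Theorem~\ref{T:main} has the following quantitative form.

\begin{thm}\label{T:upper}
If $V_0$ is covered by $f\ge1$ layers, then
\[
\kappa(G)\le C\sqrt f\,\big(h^+(G)+2^{h^-(G)}\big).
\]
\end{thm}

By \eqref{E:cover}, \eqref{E:dual} and Lemma~\ref{L:infinite}, this follows from the next two lemmas. Both proofs begin with the same reduction. Take an annihilating system with columns in a layer $D$, and enter $D$. The vertices of $D$ from which a column can be reached form finitely many finite trees. The part of the system on each tree is annihilating. So we may assume that there is one tree $Y$, and that $\|a\|,\|b\|\le1$. Any path of $G$ joining two vertices of $Y$ lies in $Y$.

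\begin{lem}\label{L:out}
If $D$ is an out-layer, then $\delta(D)\le C(1+h^+(G))$.
\end{lem}

\begin{proof}
Let $h=h^+(G)<\infty$. Move all pairs back to the root of $Y$. Let $p_v$ be the path from the root to $v$, and write $a(v)$ for the coefficient of $\xi_{p_v}$ in $a$. To split or merge over an antichain $\U$ means to do so over $\{p_u:u\in\U\}$.

Write $Y_k(N)$ for the sets of Definition~\ref{D:out}. Let $Y_{k+1/2}(N)$ consist of the vertices with at least $N$ descendants in $Y_k(N)$. For $j\ge0$ and $t=0,\frac12,1,\dots,h+1$ put
\[
\Omega^j_t=\bigcup_{0\le i<j}Y_t(2^i).
\]
These sets are closed under taking ancestors. They increase with $j$ and decrease with $t$. We have $\Omega^j_{h+1}=\emptyset$ and $\Omega^j_0=\{v:m(v)\le2^{j-1}\}$. For integers $k$, the definitions also give:
\begin{itemize}
\item[(a)] a vertex $u\notin\Omega^j_{k+1}$ has no descendant in $\Omega^j_{k+1/2}$ at distance $m(u)$ or more;
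\item[(b)] a vertex $u\notin\Omega^j_{k+1/2}$ has fewer than $2^j$ descendants in $\Omega^j_k$.
\end{itemize}

Say that a system at the root has \emph{type} $(t,\theta)$ if it consists of blocks $(a^j,b^j)$, $j\ge0$, of dimension at most $\theta2^j$, with $a^j(v)=0$ for $v\in\Omega^j_t$. Any system has type $(h+1,1)$. We lower $t$ to $0$ by alternating two steps.

\emph{From $k+1$ to $k+\frac12$.} Remove from each $a^j$ its part on $\Omega^j_{k+1/2}$, and set this part aside with a copy of $b^j$. What remains has type $(k+\frac12,\theta)$. Split the block set aside over the minimal vertices $u$ of $Y\setminus\Omega^j_{k+1}$. By (a), the columns of the piece belonging to $u$ are descendants of $u$ at distance less than $m(u)$.

\emph{From $k+\frac12$ to $k$.} Let $\U_j$ be the set of minimal vertices of $Y\setminus\Omega^j_{k+1/2}$, and split the $j$th block over $\U_j$. Regard the result as one block $(a,b)$ with coefficient space
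\[
\E=\bigoplus_j\bigoplus_{u\in\U_j}\E_{j,u},\qquad\dim\E_{j,u}\le\theta2^j .
\]
Let $\E_{<j}$ be the sum of the $\E_{i,u}$ with $i<j$. For $u\in\U_j$, let $\F_{j,u}$ be the sum of the $\E_{i,u'}$ with $i\ge j$ and $u'\ge u$. Then $\E=\E_{<j}\oplus\bigoplus_{u\in\U_j}\F_{j,u}$. The components of $a$ and $b$ in $\H\otimes\F_{j,u}$ lie in the range of $\Pi_{p_u}$. In particular, modulo $\E_{<j}$, the vector $a(v)$ lies in $\F_{j,u}$ if $v\ge u$, and is zero if there is no such $u$.

Put $\K_j=\spn\{a(v):v\in\Omega^j_k\}$, and
\[
\G_j=\E_{<j}+\K_j,\qquad\G_j'=\E_{<j+1}+\K_j .
\]
The chain $0=\G_0\subseteq\G_0'\subseteq\G_1\subseteq\G_1'\subseteq\cdots$ exhausts $\E$. Each of $\G_j$ and $\G_j'$ is the direct sum of $\E_{<j}$ and subspaces of the $\F_{j,u}$. Hence $\G_j'\ominus\G_j$ is a direct sum of subspaces of the $\F_{j,u}$, each of dimension at most $\theta2^j$. In the same way, by (b), $\G_{j+1}\ominus\G_j'$ is a direct sum of subspaces of the $\F_{j+1,u}$, each of dimension less than $2^{j+1}$.

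Decompose $(a,b)$ along these subspaces. Merge the first family over $\U_j$ and the second over $\U_{j+1}$. Together they give a new $j$th block of dimension at most $(\theta+2)2^j$. It vanishes on $\Omega^j_k$, because $\G_{j+1}\ominus\G_j$ is orthogonal to $\K_j$. The system now has type $(k,\theta+2)$.

\emph{Conclusion.} At total cost $C(h+1)$ we reach a system of type $(0,2h+3)$, together with the pieces set aside. For the latter, $\|a\|^2\le1$ and $\|b\|^2\le h+1$. Collect into one block all the pieces belonging to vertices $u$ with $2^i\le m(u)<2^{i+1}$. Such a $u$ is at distance less than $m(u)$ from the root. So the columns of this block have multiplicity at least $2^i$, and any path meets at most $2^{i+2}$ of them.

Apply Lemma~\ref{L:sample} to these blocks $(a_i,b_i)$, with $N_i=2^{i+2}$, $t_y^2=\sum_i\|P_ya_i\|^2$ and $K=1$. Altogether we obtain a random annihilating system made of correcting pairs and a system of type $(0,2h+7)$. It has $\bbE\|a\|^2\le C$ and $\bbE\|b\|^2\le C(h+1)$.

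Move the $j$th block forward to the minimal vertices of $Y\setminus\Omega^j_0$. The width at $y\in Y$ is then at most
\[
m(y)+(2h+7)\sum_{2^{j-1}<m(y)}2^j\le(8h+29)\,m(y).
\]
Lemma~\ref{L:narrow} completes the proof.
\end{proof}

\begin{lem}\label{L:in}
If $D$ is an in-layer, then $\delta(D)\le C2^{h^-(G)}$.
\end{lem}

\begin{proof}
For a pair with site $u$ and a vertex $z\ge u$, let $a_\iota(z)$ be the coefficient in $a_\iota$ of the path from $u$ to $z$. For other $z$ put $a_\iota(z)=0$. The width $M(y)$ is now the number of pairs with site $u\le y$. Again we alternate two steps.

\emph{Step 1.} Place at each $x\in Y$ a number of \emph{tokens} equal to $m(x)$ minus the sum of the multiplicities of its predecessors in $Y$. The set $I_u$ of tokens at vertices $x\le u$ has $m(u)$ elements. For a column $z$ and a token $e$ put
\[
t_z^2=\sum_\iota|a_\iota(z)|^2,\qquad
\tau_z(e)=\frac1{t_z^2}\sum_{\iota:\ e\in I_{x_\iota}}\frac{|a_\iota(z)|^2}{m(x_\iota)} .
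\]
Then $\tau_z$ is a probability measure on $I_z$. Put $\tau_z=0$ if $z$ is not a column. A token $e$ is \emph{spent at $y$} if $\sum_{z<y}\tau_z(e)\ge4$. A vertex $u\le y$ is \emph{spent at $y$} if more than half of the tokens in $I_u$ are. Both properties pass from $y$ to its descendants.

For a pair with site $u$, set aside the part of $a_\iota$ on the vertices at which $u$ is unspent, with a copy of $b_\iota$. Move the rest forward to the first vertex at which $u$ is spent, discarding it if there is none.

Let $\A_y$ be the antichain of maximal vertices spent at $y$. The system retained has width
\begin{equation}\label{E:step1}
M'(y)\le\sum_{u\in\A_y}M(u).
\end{equation}
We claim that $\A_y$ is spacious for $y$. If $u\in\A_y$, then $\sum_{z<y}\tau_z(I_u)\ge2m(u)$. There are at most $m(u)$ vertices $z\le u$, and vertices incomparable with $u$ contribute nothing. So $\sum_{u<z<y}\tau_z(I_u)\ge m(u)$. Since the sets $I_u$ are disjoint, the claim follows from Hall's marriage theorem.

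We now deal with the part set aside. Let $n_u(z)$ be the number of tokens in $I_u$ unspent at $z$. For a pair with site $u$ and for $e\in I_u$, put
\[
a_{\iota,e}(z)=\frac{\sqrt{m(u)}}{n_u(z)}\,a_\iota(z),\qquad b_{\iota,e}=\frac{b_\iota}{\sqrt{m(u)}},
\]
where $a_{\iota,e}(z)$ is instead $0$ if $u$ or $e$ is spent at $z$. The sum over $e$ of $[a_{\iota,e},b_{\iota,e}]$ is the functional set aside, and $|a_{\iota,e}(z)|^2\le4|a_\iota(z)|^2/m(u)$.

Move these pairs back to the vertex carrying $e$, and form one block $(a_e,b_e)$ for each token. Then
\[
\sum_zt_z^{-2}\|P_za_e\|^2\le4\sum_{z:\ e\text{ unspent at }z}\tau_z(e)\le20 .
\]
Lemma~\ref{L:sample}, with every $N_e=1$, turns these blocks into a random system of width at most $2m$ on $Y$, with $\bbE\|a\|^2\le C$ and $\bbE\|b\|^2\le C$.

\emph{Step 2.} At each vertex of $Y$ which has predecessors, keep the edge from one predecessor with largest $M'$. The edges kept partition the vertices of $Y$ into paths $\pi$. Move the retained pairs with sites on $\pi$ back to the first vertex of $\pi$, and assemble them into a block.

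Apply the Gram--Schmidt process to the coefficients $a(z)$ of this block, in order along the path to the sink. The pair corresponding to a basis vector created at $z$ vanishes before $z$, so we may move it forward to $z$. The remaining pairs have $a_\iota=0$ and are discarded.

Let $M''$ be the new width. The contribution of $\pi$ to $M''(y)$ is at most $m(y)$, since a path ending at $y$ has at most $m(y)$ vertices. It is also at most the number of retained pairs which had a site $v\le y$ on $\pi$.

Put $S=\{v\le y:M'(v)\ge m(y)\}$. Each $\pi$ which meets $S$ contains a minimal vertex of $S$, and contributes at most $m(y)$. The other paths together contribute at most $\sum M'(v)$, taken over the maximal vertices of $\{v\le y\}\setminus S$. Hence
\begin{equation}\label{E:step2}
M''(y)\le2\max_{\A}\sum_{v\in\A}\min\{M'(v),m(y)\},
\end{equation}
where $\A$ runs over all antichains of vertices $v\le y$.

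\emph{Conclusion.} For such an $\A$, the union of the $\A_v$ with $v\in\A$ is spacious for $y$. So \eqref{E:step1} and \eqref{E:step2} show by induction that after $k$ rounds the retained system has width at most $2^k\mu_k$.

Stop after $h+1$ rounds, where $h=h^-(G)<\infty$, so that $\mu_{h+1}\le m$. The cost so far is $C(h+1)$. The retained system and the $h+1$ random systems together are annihilating. Their total width is at most $(2^{h+1}+2h+2)m$, and $\bbE\|a\|^2,\bbE\|b\|^2\le C(h+1)$. Lemma~\ref{L:narrow} gives $\delta(D)\le C(h+1)2^{h/2}$, which implies the stated bound.
\end{proof}

\section{Cascades}\label{S:cascades}

The lower estimates rest on a matrix version of Kashin's theorem \cite{Kas}. As in Lyubarskii and Vershynin \cite{LV}, an uncertainty principle for a random frame allows its large coefficients to be truncated. Here we truncate singular values, and use Arveson's formula to do so at all ranks at once.

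\begin{lem}\label{L:gauss}
There is an absolute constant $C_1$ with the following property. Let $n,m,B$ be positive integers with $m\ge n^2$. Let $\E$ be a direct sum of at most $m$ nonzero spaces, each of dimension at most $Bm/n$. Then there are $X_1,\dots,X_B:\bbC^m\to\E$ with
\[
\frac1B\sum_i\|X_i\|_2^2\ge\frac12\dim\E
\]
such that, whenever $F$ is an operator into $\E$ and $FF^*$ is block diagonal of rank at most $m$,
\begin{itemize}
\item[$(i)$] $B^{-1}\sum_i\|F^*X_i\|_2^2\le C_1\|F\|_2^2$;
\item[$(ii)$] there are $Z_i:\bbC^m\to\E$ with $\|Z_i\|^2\le C_1$ and
\[
\frac1B\sum_i\|F^*(X_i-Z_i)\|_2^2\le\frac{C_1}n\|F\|_2^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let the $X_i$ have independent complex Gaussian entries of variance $1/m$. By the Paley--Zygmund inequality, the first estimate holds with probability at least $1/8$. We claim that, for an absolute $C_0\ge1$ and with probability greater than $7/8$,
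\begin{equation}\label{E:up}
\sum_i\|\pi X_iq_i\|_2^2\le C_0(\rho+sB/n)
\end{equation}
for all block diagonal projections $\pi$ of rank $s\le m$ and all projections $q_i$ on $\bbC^m$, where $\rho=\sum_i\rank q_i$.

Given $s\ge1$ and $\rho$, there are at most $m^s2^{\rho+B}$ choices for the ranks of the $q_i$ and of the blocks of $\pi$. Fix these ranks. Let $n_0$ be the largest dimension of a summand of $\E$. Consider
\[
g(V,W)=\sum_i\|V^*X_iW_i\|_2^2,
\]
where $V:\bbC^s\to\E$ is a block diagonal contraction and the $W_i:\bbC^{\rank q_i}\to\bbC^m$ are contractions. These two unit balls have $\frac14$-nets of sizes at most $9^{2n_0s}$ and $9^{2m\rho}$. By bilinearity, $\sup g$ is at most four times its maximum on the nets.

For fixed $V$ and $W$, the variable $mg$ is a sum of at most $s\rho$ independent exponential variables of mean at most one. Hence $\bbE e^{mg/2}\le2^{m\rho}$. A union bound over the nets, the ranks, $s$ and $\rho$ gives
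\[
m\sup g\le C(sn_0+s\log m+m\rho+B)
\]
with the required probability. Each of $n_0/m$, $(\log m)/m$ and $B/m$ is at most $B/n$. This proves the claim, and we fix $X_i$ with both properties.

Choose eigenvectors of $FF^*$ inside the summands of $\E$. Applying \eqref{E:up} to each of them, with $s=1$ and $\rank q_i=1$, gives $(i)$.

For $(ii)$, order the eigenvectors with nonzero eigenvalue by decreasing eigenvalue. Let $\pi_j$ project onto the first $2^j$ of them, or onto all of them if there are fewer. Consider the spectral projections of the $X_i^*\pi_jX_i$ for $(2C_0,\infty)$. By \eqref{E:up}, their ranks sum to at most $2^jB/n$. Let $q_{i,j}$ be the join of these projections for the indices $0,\dots,j$. Then
\[
\sum_i\rank q_{i,j}\le2^{j+1}B/n,\qquad\|\pi_jX_iq_{i,j}^\perp\|^2\le2C_0 .
\]
Apply Arveson's formula to $\left[\begin{smallmatrix}0&0\\X_i&0\end{smallmatrix}\right]$ and the nest of projections $q_{i,j}^\perp\oplus\pi_j^\perp$. It yields $Z_i$ with $\|Z_i\|^2\le2C_0$ and $\pi_j(X_i-Z_i)q_{i,j}^\perp=0$ for all $j$. By \eqref{E:up} again,
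\[
\sum_i\|\pi_j(X_i-Z_i)\|_2^2\le\sum_i\big(2\|\pi_jX_iq_{i,j}\|_2^2+4C_0\rank q_{i,j}\big)\le14C_02^jB/n .
\]
For the projection onto the first $s$ eigenvectors, the corresponding sum is thus at most $28C_0sB/n$. Since $FF^*$ is a positive combination of these projections, $(ii)$ holds with $C_1=28C_0$.
\end{proof}

Fix $\eps=1/(8C_1)$.

\begin{defn}\label{D:cascade}
A \emph{cascade of height} $n\ge2$ consists of the following data.
\begin{itemize}
\item Disjoint nonempty finite sets $U_0,\dots,U_n\subseteq V_0$, and a positive integer $d(u)$ for each $u\in U_0$.
\item For $k<n$ and $u\in U_k$, a nonempty list $p_{u,1},\dots,p_{u,B_u}$ of paths from $u$ to $U_{k+1}$, with repetitions allowed. These paths are the \emph{links}. They have no interior vertex in $U_k\cup U_{k+1}$, and each vertex of $U_{k+1}$ ends one of them.
\item For each $(u,i)$, a set of $m(u)$ \emph{marked} vertices on $p_{u,i}$. All these sets are pairwise disjoint.
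\end{itemize}
For $v\in U_{k+1}$ put $d(v)=\sum d(s(p))$, summed over the distinct links $p$ ending at $v$. Let $\lambda_p$ be the proportion of its list occupied by the link $p$. A \emph{route} is a succession of links starting in $U_0$, and its \emph{weight} is the product of their $\lambda_p$. We require the following.
\begin{itemize}
\item[(C1)] $m\ge n^2$ on $U_0$, and $n\,d(s(p))\le B_um(u)$ for every link $p$ ending at a vertex $u\notin U_n$.
\item[(C2)] All routes ending at a given vertex $u$ have the same weight $\lambda(u)$.
\item[(C3)] Each $u\in U_n$ has $m(u)\le\eps\,d(u)$, and is the source of $d(u)$ paths containing no marked vertex. These paths are the \emph{tails}. All the tails end at different vertices.
\end{itemize}
\end{defn}

\begin{thm}\label{T:cascade}
If $G$ contains a cascade of height $n$, then $\kappa(G)\ge c\sqrt n$.
\end{thm}

\begin{proof}
We build an operator $T$ as a sum of $n-1$ bounded terms. Against a single vector, each term can be cancelled by an element of $\LG$, up to errors which are square summable. A functional of large rank detects all the terms together.

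\emph{The operator.} Put $\E_u=\bbC^{d(u)}$ for $u\in U_0$. For $v\in U_{k+1}$ put $\E_v=\bigoplus_p\E_{s(p)}$, over the distinct links ending at $v$, and let $J_p:\E_{s(p)}\to\E_v$ be the inclusions. Define $\Phi_u:\E_u\to\H_u$ as follows. For $u\in U_n$ it maps the standard basis onto the vectors $\xi_\omega$, where $\omega$ is a tail at $u$. For the other $u$,
\[
\Phi_u=\sum_{p}\sqrt{\lambda_p}\,R_p\Phi_{r(p)}J_p,
\]
summed over the distinct links starting at $u$.

By downward induction on $k$, the maps $R_q\Phi_u$, with $u\in U_k$ and $r(q)=u$, are isometries with pairwise orthogonal ranges. Let $E_k$ be the projection onto the sum of these ranges. Then $E_0\le E_1\le\dots\le E_n$.

Let $1\le k<n$ and $u\in U_k$. By (C1), Lemma~\ref{L:gauss} applies to $\E_u$ with $m=m(u)$ and $B=B_u$. It gives operators $X_{u,i}$. Index the basis of the domain of $X_{u,i}$ as $e_z$, where $z$ is marked for $(u,i)$. For such a $z$ write $p_{u,i}=p_z'p_z$ with $r(p_z)=z$. Define
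\[
S_k\xi_{p_zq}=B_u^{-1/2}R_q\Phi_uX_{u,i}e_z\qquad(r(q)=u),
\]
and let $S_k$ vanish on all other basis vectors. Put $T_k=E_{k-1}S_k$ and $T=\sum_{k=1}^{n-1}T_k$.

\emph{The estimate for $\beta(T)$.} Let $\eta$ be a unit vector and $\eta_j=E_j\eta$. For $u\in U_k$, let $F_u$ be the matrix with columns $\Phi_u^*R_q^*\eta_{k-1}$, indexed by the $m(u)$ paths $q$ ending at $u$. At most one link $p$ into $u$ is a final segment of $q$. The column lies in the range of $J_p$ if there is such a link, and is zero otherwise. So $F_uF_u^*$ is block diagonal of rank at most $m(u)$. Also $\sum_{u\in U_k}\|F_u\|_2^2\le1$.

Lemma~\ref{L:gauss}$(i)$ gives $\|T_k^*\eta\|^2\le C_1$. The $T_k^*$ have orthogonal ranges, and therefore
\begin{equation}\label{E:normT}
\|T\|^2\le C_1(n-1).
\end{equation}

Let $Z_{u,i}$ be given by Lemma~\ref{L:gauss}$(ii)$ for $F_u$. For $z$ marked for $(u,i)$, with $u\in U_k$ and $p=p_{u,i}$, define
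\[
A_k\xi_w=(B_u\lambda_p)^{-1/2}R_{p_z'w}\Phi_{r(p)}J_pZ_{u,i}e_z\qquad(r(w)=z),
\]
and let $A_k$ vanish on all other basis vectors. We have $A_k\xi_w=R_wA_k\xi_{r(w)}$, so $A_k$ is a finite linear combination of the generators of $\LG$. Also $A_k=E_{k+1}A_k$.

Group the basis vectors $\xi_w$ according to the pair $(p,p_z'w)$. Different groups have orthogonal images. On one group, $A_k$ is unitarily equivalent to a submatrix of the row $(B_u\lambda_p)^{-1/2}[Z_{u,i}]_{i:\,p_{u,i}=p}$, which has $B_u\lambda_p$ entries. Hence $\|A_k\|^2\le C_1$.

Since $\eta_{k-1}$ lies in the range of $E_k$, the formula for $\Phi_u$ shows that $\ip{A_k\xi_w,\eta_{k-1}}$ vanishes unless $w=p_zq$. In that case it equals $B_u^{-1/2}\ip{Z_{u,i}e_z,\Phi_u^*R_q^*\eta_{k-1}}$. Therefore
\[
\|(S_k-A_k)^*\eta_{k-1}\|^2=\sum_{u\in U_k}\frac1{B_u}\sum_i\|F_u^*(X_{u,i}-Z_{u,i})\|_2^2\le\frac{C_1}n .
\]
The vectors
\[
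(T_k-A_k)^*\eta=(S_k-A_k)^*\eta_{k-1}-A_k^*(\eta_{k+1}-\eta_{k-1})
\]
are pairwise orthogonal, and $\sum_k\|\eta_{k+1}-\eta_{k-1}\|^2\le2$. So $A=\sum_kA_k$ satisfies $\|(T-A)^*\eta\|^2\le6C_1$. If $\eta\perp\LG\xi$, then $\ip{T\xi,\eta}=\ip{\xi,(T-A)^*\eta}$. Thus $\beta(T)\le\sqrt{6C_1}$.

\emph{The estimate for the distance.} Let $\E=\bigoplus_{u\in U_0}\E_u$ and
\[
b=\sum_{u\in U_0}\sum_{e}\Phi_ue\otimes e\in\H\otimes\E,\qquad a=T^*b,
\]
where $e$ runs over the standard basis of $\E_u$. Distinct routes are distinct paths. Expanding $b$ along the routes to $U_k$ and using (C2), we find that $\|b\|^2=\sum_{u\in U_k}\lambda(u)d(u)$ and
\[
\|T_k^*b\|^2=\|S_k^*b\|^2=\sum_{u\in U_k}\frac{\lambda(u)}{B_u}\sum_i\|X_{u,i}\|_2^2\ge\frac12\|b\|^2 .
\]
Hence $\|a\|^2\ge\frac12(n-1)\|b\|^2$.

Expanding along the routes to $U_n$ gives $b=\sum_\omega L_\omega b_\omega$, summed over the tails. For the tails at $u$, the $b_\omega$ are orthogonal vectors in $P_u\H\otimes\E$ of squared norm $\lambda(u)$. Let $\K_u=\spn\{L_wa:r(w)=u\}$, which has dimension at most $m(u)$. Let $b_\omega'$ be the component of $b_\omega$ orthogonal to $\K_u$, and put $b'=\sum_\omega L_\omega b_\omega'$. Then $\|b'\|\le\|b\|$, and by (C3),
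\[
\|b-b'\|^2\le\sum_{u\in U_n}\lambda(u)m(u)\le\eps\|b\|^2 .
\]

We check that $\ip{L_wa,L_\omega b_\omega'}=0$ for every path $w$. If $w=\omega w'$, this holds because $L_{w'}a\in\K_u$. If $w$ is a final segment of $\omega$, then $s(w)$ is unmarked and $L_wa=0$. In all other cases $L_\omega^*L_w=0$.

So $[a,b']$ annihilates $\LG$. By \eqref{E:normT},
\[
\dist(T,\LG)\ge\frac{|\ip{Ta,b'}|}{\|a\|\|b\|}\ge\frac{\|a\|}{\|b\|}-\sqrt\eps\,\|T\|\ge\sqrt{\frac{n-1}8}.\qedhere
\]
\end{proof}

\begin{lem}\label{L:extract}
There is an absolute constant $n_1$ such that, for $n\ge n_1$, a graph with $h^+(G)\ge5n$ or $h^-(G)\ge4n$ contains a cascade of height $n$.
\end{lem}

\begin{proof}
Suppose first that $Y_{5n}\ne\emptyset$ in Definition~\ref{D:out}. Each $v\in Y_{k+1}$ has a descendant in $Y_k$ of multiplicity at least $2m(v)$. So $m\le2^{-k}N$ on $Y_k$, and some $o\in Y_{3n}$ has $m(o)\ge2^{2n}$. Put $U_0=\{o\}$ and $d(o)=\lfloor N/n\rfloor$. We construct antichains $U_k\subseteq Y_{3n-2k}$.

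Let $u\in U_k$ and $j=3n-2k-2$. There are at least $N$ descendants $v$ of $u$ in $Y_{j+1}$. Each starts a path in $Y_j$ of length $m(u)$. Treat these $v$ in order of increasing distance from $u$. If $v$ is not yet marked, mark the first $m(u)$ vertices of such a path. Extend this path to a leaf of $Y_j$, and add the path from $u$ to that leaf to the list at $u$.

The marked sets are disjoint, since an earlier one which met the new one would contain $v$. They contain no leaf of $Y_j$, and $B_um(u)\ge N$. Let $U_{k+1}$ be the set of leaves used.

Routes are unique and $d$ is constant, so (C1) and (C2) hold. A vertex $u\in U_n\subseteq Y_n$ has at least $N$ descendants, which supply the tails. It also has $m(u)\le2^{-n}N\le\eps\lfloor N/n\rfloor$ when $n$ is large. This is (C3).

Now suppose that $\mu_h(y)>m(y)$ in Definition~\ref{D:in}, for some $h\ge4n$. If $\A$ is spacious for $v$, then $m(v)\ge2\sum_{u\in\A}m(u)$. This has two consequences. First, $\mu_k(v)>0$ implies $m(v)\ge2^k$. Secondly, if $\mu_{k+1}(v)>t\,m(v)$, then some member $u$ of a maximizing antichain has $\min\{\mu_k(u),m(v)\}>2t\,m(u)$.

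Applying the second fact $h-3n$ times gives $u<v$ with
\[
\min\{\mu_{3n}(u),m(v)\}>2^nm(u).
\]
The vertex $v$ itself belongs to a spacious antichain, so $u$ has more than $2^nm(u)$ descendants. Put $U_n=\{u\}$ and $d(u)=\lceil m(u)/\eps\rceil$. For large $n$ there are enough tails, and $d(u)\le\mu_{3n}(u)/(2n)$.

We construct the $U_k$ downwards, so that $1\le d(v)\le\lceil\mu_{2n+k}(v)/(2n)\rceil$ for $v\in U_k$. Given such a $v$ with $k\ge1$, take a maximizing spacious antichain $\A$. Write $d(v)=\sum_{x\in\A}d(x)$ with integers
\[
0\le d(x)\le\Big\lceil\frac{\min\{\mu_{2n+k-1}(x),m(v)\}}{2n}\Big\rceil .
\]
Put the $x$ with $d(x)>0$ into $U_{k-1}$. Give each a single link, to $v$, and mark the vertices supplied by spaciousness.

All the vertices chosen have multiplicity at least $2^{2n}$. So $n\,d(x)\le m(v)$, and (C1) holds. All weights equal $1$, and no descendant of $u$ is marked. Hence (C2) and (C3) hold.
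\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:cascade} gives $(i)\Rightarrow(iii)$, and Lemma~\ref{L:extract} gives $(iii)\Rightarrow(ii)$. Together with $\kappa(G)\ge1$, they give the lower estimate. Theorem~\ref{T:upper} gives $(ii)\Rightarrow(i)$.
\end{proof}

\section{Examples}\label{S:examples}

If the tree $Y$ is a single path, then $Y_2=\emptyset$ in Definition~\ref{D:out}, and $\mu_1\le m$ in Definition~\ref{D:in}. So only $h^+$ matters for an out-tree, and only $h^-$ matters for an in-tree.

\begin{eg}
Let $G$ be the binary out-tree of depth $n$, and take $N=n+1$. Then $Y_k=\{v:m(v)\le t_k\}$, where $t_0=N$, and $t_{k+1}=\lfloor t_k/2\rfloor$ as long as $t_k\ge2\log_2N$. Thus $h^+(G)\ge c\log n$ for large $n$. By Theorems~\ref{T:main} and~\ref{T:all}, $\kappa(G)$ is of exact order $\sqrt{\log n}$. The infinite binary tree has $h^+=\infty$ and is not hyper-reflexive.
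\end{eg}

\begin{eg}
Let $\alpha>0$. In the infinite binary out-tree, replace each edge of generation $n$ by a path of length $\lceil2^{n^\alpha}\rceil$. \emph{The resulting algebra is hyper-reflexive if and only if $\alpha>1$.} Let $m_n$ be the multiplicity of the branch points at level $n$.

Suppose $\alpha>1$, so that $\log_2m_n=n^\alpha+O(1)$. It is enough to take $Y=\{v:m(v)\le N\}$. Each nonempty $Y_k$ has the form $\{v:m(v)\le t_k\}$ for an integer $t_k$. Let $n_k$ be least with $m_{n_k}\ge t_k$, and put $g_k=n_0-n_k$. A vertex of multiplicity $t_{k+1}$ has at most $2^{g_{k+1}-g_k}t_k$ descendants in $Y_k$. Hence
\[
g_{k+1}-g_k\ge\log_2(N/t_k)\ge\max\big\{k,\ (g_k-1)(n_0-1)^{\alpha-1}-O(1)\big\}.
\]
Thus $g_3\ge3$. For large $n_0$, each later step multiplies $g_k$ by at least $\frac12(n_0-1)^{\alpha-1}$. Since $g_k\le n_0$, the number of steps is bounded. For bounded $n_0$ we use $k\le\log_2N$. So $h^+<\infty$.

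Suppose $\alpha\le1$. Take $n$ large, $N=m_n\le3n2^{n^\alpha}$, and $g_k=3^k\lceil n^{1-\alpha/2}\rceil$. We claim that the branch points at level $n-g_k$ lie in $Y_k$ as long as $g_k\le n/2$. Assume this for $g=g_k$, and let $3g\le n/2$. A branch point at level $n-3g$ has at least $2^{2g+(n-g)^\alpha}\ge N$ descendants in $Y_k$. Also $m_{n-g}\ge2m_{n-3g}$, because $(n-g)^\alpha-(n-3g)^\alpha\ge2\alpha n^{\alpha/2}$. This proves the claim, and $h^+=\infty$.
\end{eg}

\begin{eg}
Fix $n$ and put $J=3^n$. Let $G_0$ be a single vertex. Given an in-tree $G_k$ whose sink $y_k$ has multiplicity $m_k$, take $J$ copies of it. Form $G_{k+1}$ by joining each sink to a new sink through a path with $m_k$ interior vertices.

Then $m_{k+1}\le3Jm_k$, and the old sinks form a spacious antichain. So the ratios $t_k=\mu_k(y_k)/m_k$ satisfy $t_{k+1}\ge\min\{t_k/3,J\}$. It follows that $h^-(G_n)\ge n$ and $\kappa(G_n)\ge c\sqrt n$, although no vertex emits more than one edge.
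\end{eg}

\begin{eg}\label{E:ray}
\emph{A one-way infinite path with multiple edges need not be hyper-reflexive.} Let $u_0$ be a vertex of such a graph with $m(u_0)\ge n^2$. Put $d(u_0)=\lceil3^nm(u_0)/\eps\rceil$ and $B=n\,d(u_0)$. For $k<n$, join $u_k$ to $u_{k+1}$ by a path with $Bm(u_k)$ interior vertices, and replace its first edge by $B$ parallel edges. Use the $B$ resulting paths as links, and divide the interior vertices equally among them as marks.

Then $d(u_k)=B^kd(u_0)$ and $B^k\le m(u_k)\le(3B)^km(u_0)$. Continuing past $u_n$ for $d(u_n)$ more vertices gives a cascade of height $n$. Now repeat the construction further along with $n+1$, and so on. The resulting graph has $\kappa(G)=\infty$ by Theorem~\ref{T:cascade}.
\end{eg}

\begin{rem}
Every tree in the graph of Example~\ref{E:ray} is a path, so both of its indices are finite. The implication $(ii)\Rightarrow(i)$ of Theorem~\ref{T:main} therefore fails for general graphs. We do not know whether $(iii)\Rightarrow(i)$ holds for all graphs, with Definition~\ref{D:cascade} or with a relaxation of it in which links may share marks.
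\end{rem}

\end{document}
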